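\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\mov}{\mathsf{Mov}}
\newcommand{\cell}{\mathsf{Cell}}
\newcommand{\sphere}{\mathsf{Sphere}}
\newcommand{\poset}{\mathsf{Poset}}
\newcommand{\sym}{\mathsf{Sym}}
\newcommand{\catalan}{\mathsf{Cat}}

\begin{document}

\title{Noncrossing hypertrees in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McCammond showed that the link of the classical noncrossing
  partition lattice has a coarse triangulation labeled by noncrossing
  hypertrees. We extend this structure to every finite Coxeter group
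  and show that it is determined by the topology of the link, so that
  every triangulation refines it. We then prove his two conjectures
  about the classical case. The metric spheres of every dimension are
  in bijection with noncrossing hypertrees, and the sphere of a
  hypertree with $k$ hyperedges has at most $\catalan_k$
  top-dimensional simplices. We find all cases of equality, and we
  show that the classification of spheres fails in every other type.
\end{abstract}

\keywords{Noncrossing hypertrees, noncrossing partitions, Coxeter
  groups, spherical buildings, Catalan numbers}

\maketitle

\section*{Introduction}

The noncrossing partition lattice of a finite Coxeter group $W$
\cite{Be03,BW02b} gives rise to a piecewise spherical complex, the
link of the long diagonal in its orthoscheme complex \cite{BM10}. When
$W$ is a symmetric group, McCammond \cite{Mc17} discovered that the
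simplices of this \emph{noncrossing partition link} can be merged into
much larger ones, labeled by noncrossing hypertrees. He also attached
a unit sphere to every hypertree. He conjectured that there are no
other metric spheres, that a Catalan number bounds the number of
chambers in an apartment, and that his results are the type $A$ case
of a general theory. This article proves the first two conjectures and
determines which parts of his Theorems A, B and C hold in other types.

Throughout, $W$ is an irreducible finite Coxeter group of rank $n\ge2$
with Coxeter element $c$. A \emph{noncrossing hypertree} for $W$ is
the set of factors in a reduced factorization of $c$ into elements
that are Coxeter elements of irreducible parabolic subgroups. The
factors are its \emph{hyperedges}. Our first result extends the main
theorem of \cite{Mc17} to all types and shows that the resulting
structure is the coarsest possible.

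\begin{main}[Cells]\label{main:cells}
  The noncrossing partition link of $W$ is a spherical polyhedral
  complex with one cell of dimension $k-2$ for each noncrossing
  hypertree with $k\ge2$ hyperedges. Every self-homeomorphism of the
  link permutes these cells, and every triangulation of the link
  contains them as subcomplexes. The cells are all simplices if and
  only if $W$ has type $A_n$, $B_n$, $H_3$ or $I_2(m)$.
\end{main}

In type $A$ this says that the noncrossing hypertree complex is the
unique minimal triangulation of the link.

A \emph{metric sphere} is a subcomplex for this cell structure that is
isometric to a unit sphere, with distances measured in the link and
truncated at $\pi$. Every hypertree $\tau$ determines one, its
\emph{special sphere} $\sphere(\tau)$. In type $A$ the top-dimensional
metric spheres are known to be special \cite{HKS,Mc17}, and the same
statement in lower dimensions is the conjecture contained in
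\cite[Theorem~B]{Mc17}.

\begin{main}[Spheres]\label{main:spheres}
  The map $\tau\mapsto\sphere(\tau)$ is an injection from noncrossing
  hypertrees with $k\ge2$ hyperedges to metric spheres of dimension
  $k-2$. It is a bijection for every $k$ if and only if $W$ has
  type~$A$.
\end{main}

Let $f(\tau)$ be the number of top-dimensional cells in
$\sphere(\tau)$. The duality in \cite[Theorem~C]{Mc17} holds without
restriction on the type.

\begin{main}[Duality]\label{main:duality}
  For every $W$ and every noncrossing hypertree $\tau$ with at least
  two hyperedges, exactly $f(\tau)$ special spheres contain the cell
  labeled $\tau$ as a top-dimensional cell.
\end{main}

In type $A$ a hypertree can be drawn as a dissection of a polygon,
with one region for each hyperedge. McCammond proved the lower bound
below. He conjectured the upper bound for trees, on the basis of
computer calculations. We write
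$\catalan_k=\frac1{k+1}\binom{2k}{k}$.

\begin{main}[Catalan Numbers]\label{main:catalan}
  In type $A$, a noncrossing hypertree $\tau$ with $k\ge2$ hyperedges
  satisfies $2^{k-1}\le f(\tau)\le\catalan_k$. The upper bound is
  attained if and only if any two diagonals of its dissection that
  bound a common region share an endpoint. For a tree, this says that
  the hyperedge poset is a chain. The lower bound is attained if and
  only if no two diagonals share an endpoint.
\end{main}

The closest related work outside \cite{Mc17} concerns Stokes and
accordion complexes, which are also simplicial spheres attached to
dissections \cite{Ba01,Ch16,GM18,MP19}. Chapoton \cite{Ch16} proposed
extending Stokes posets to Coxeter groups through reflection
factorizations. He also introduced serpent nests and counted them by
cutting along diagonals, and Manneville \cite{Ma18} showed that they
are equinumerous with the facets of accordion complexes. The recursion
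in our proof of Theorem~\ref{main:catalan} is in essence a count of
serpent nests, but we derive it directly. We do not know of a proof of
the upper bound in that literature.

\subsection*{Structure of the article}

The first two sections define hypertrees, cells and special spheres
for an arbitrary $W$. Each of the remaining four sections proves one
main theorem.

\section{Irreducible Elements and Hypertrees\label{sec:hypertrees}}

This section introduces the general notion of a noncrossing hypertree.
We begin with the standard background.

\begin{defn}[Noncrossing partitions]
  Let $V$ be the reflection representation of $W$, let $\ell$ denote
  reflection length and let $\mov(w)$ be the image of $w-1$ on $V$. A
  product is \emph{reduced} when the lengths of the factors add up to
  the length of the product. We write $v\le w$ when $v\cdot v^{-1}w$
  is reduced, and $\NC=[1,c]$ is the noncrossing partition lattice.
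  The \emph{label} of a pair $v\le w$ is $v^{-1}w$. All Coxeter
  elements are conjugate, so we may change $c$ when convenient.
\end{defn}

\begin{prop}[Standard facts \cite{Ca72,BW02a,Be03}]\label{prop:facts}
  Let $v,w\in\NC$.
  \begin{enumerate}
  \item We have $\ell(w)=\dim\mov(w)$, and $v\le w$ if and only if
    $\mov(v)\subseteq\mov(w)$. If $w=ab$ is reduced, then
    $\mov(w)=\mov(a)\oplus\mov(b)$.
  \item Every subword of a reduced factorization of $c$ is reduced,
    and its product lies in $\NC$.
  \item The reflections below $w$ are those with roots in $\mov(w)$.
    They generate a parabolic subgroup $W_w$ of which $w$ is a Coxeter
    element. The reflections in any one reduced factorization of $w$
    into reflections already generate $W_w$.
  \end{enumerate}
\end{prop}

\begin{defn}[Irreducible elements]
  An element $w\ne1$ of $\NC$ is \emph{irreducible} when $W_w$ is
  irreducible. In general $w$ is a product of commuting irreducible
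  elements, one from each irreducible factor of $W_w$. These are its
  \emph{components}.
\end{defn}

\begin{lem}[Components]\label{lem:components}
  Let $w=a_1\cdots a_k$ be a reduced factorization of an element of
  $\NC$ into irreducible elements. For $i\ne j$, the factors $a_i$ and
  $a_j$ commute if and only if $\mov(a_i)\perp\mov(a_j)$. The
  components of $w$ are the subproducts indexed by the connected
  components of the graph of noncommuting pairs.
\end{lem}

\begin{proof}
  Elements with orthogonal moved spaces commute. Conversely, if $a_i$
  and $a_j$ commute, then $a_j-1$ maps $\mov(a_i)$ into
  $\mov(a_i)\cap\mov(a_j)=0$. Thus $\mov(a_i)$ lies in the fixed space
  of $a_j$, which is $\mov(a_j)^\perp$.

  By Proposition~\ref{prop:facts} the groups $W_{a_i}$ generate $W_w$.
  Each lies in one irreducible factor of $W_w$, and two with
  nonorthogonal moved spaces lie in the same factor. Distinct
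  components of the graph span orthogonal subspaces. So each component
  generates exactly one irreducible factor.
\end{proof}

\begin{defn}[Noncrossing hypertrees]
  A \emph{noncrossing hypertree}, or simply a \emph{hypertree}, is a
  set $\tau$ of irreducible elements that can be ordered to form a
  reduced factorization of $c$. Such an ordering is \emph{proper}. A
  hypertree $\sigma$ \emph{refines} $\tau$ when it is obtained by
  replacing each hyperedge of $\tau$ with the factors of a reduced
  factorization of that hyperedge.
\end{defn}

\begin{lem}[Hyperedge posets]\label{lem:poset}
  Two noncommuting hyperedges of $\tau$ occur in the same order in
  every proper ordering. These relations generate a connected partial
  order $\poset(\tau)$ whose linear extensions are the proper
  orderings.
\end{lem}

\begin{proof}
  If $a$ and $b$ occur in both orders, then $ab$ and $ba$ are elements
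  of $\NC$ with the same moved space, so $ab=ba$. Thus every proper
  ordering is a linear extension. Any two linear extensions are
  related by swaps of adjacent incomparable elements, and such
  elements commute. So every linear extension is proper. Connectedness
  follows from Lemma~\ref{lem:components} because $c$ is irreducible.
\end{proof}

The poset $\poset(\tau)$ is a heap in the sense of Viennot
\cite{Vi86}.

\begin{rem}[Type $A$]\label{rem:typeA}
  Let $W=\sym_N$ with $N=n+1$ and $c=(1,2,\ldots,N)$, and compose
  permutations from left to right as in \cite{Mc17}. The irreducible
  elements are the increasing cycles, which we identify with their
  supports. By \cite[Theorem~7.8]{Mc17} our hypertrees are the usual
  noncrossing hypertrees on $N$ points, and $\poset(\tau)$ is the
  usual hyperedge poset. By \cite[Proposition~2.7]{Mc17} its Hasse
  diagram is a tree. The hyperedges containing a given point form a
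  chain, and the covering relations are the consecutive pairs in these
  chains.
\end{rem}

\section{Filtrations, Cells and Spheres\label{sec:cells}}

It is convenient to work with the cone over the link, whose points
have a simple description.

\begin{defn}[Filtrations]
  Let $Q$ be a bounded graded poset of rank $n$. A \emph{filtration}
  is a weakly increasing right-continuous map $x\colon\R\to Q$ that
  starts at the bottom element and ends at the top element. The
  filtrations with values in a maximal chain $q_0<\cdots<q_n$ form a
  Euclidean cone $u_1\le\cdots\le u_n$, where $u_i$ is the least $t$
  with $x(t)\ge q_i$. These cones are glued to form a space $X(Q)$.
  Translation of the parameter splits off a line, and the other factor
  is the cone over the link $L(Q)$ of \cite{BM10}. The simplices of
  $L(Q)$ correspond to chains, and we call them \emph{partition
  simplices}. A translation-invariant cone in $X(Q)$ is determined by
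  its \emph{trace} on $L(Q)$.

  Write $X=X(\NC)$ and $L=L(\NC)$. Each jump of a filtration $x\in X$
  has a label, and the parameter at which it occurs is its
  \emph{height}. The labels form a reduced factorization of $c$.
\end{defn}

\begin{defn}[The building]\label{def:building}
  Let $B$ be the link of the lattice of subspaces of $V$. It is a
  spherical building, so it is CAT(1) and any two points lie in a
  common isometrically embedded apartment
  \cite[Chapter~II.10]{BH99}. The map $\mov$ makes $L$ a subcomplex of
  $B$; see \cite{BM10,HKS,HS18}. In particular $d_B\le d_L$.

  A decomposition $V=V_1\oplus\cdots\oplus V_k$ assigns to $u\in\R^k$
  the filtration $t\mapsto\bigoplus_{u_i\le t}V_i$. This is an
  isometric embedding for the metric $\sum_i(\dim V_i)\,du_i^2$, and
  we call its trace a \emph{coordinate sphere}. A coordinate sphere
  contained in $L$ is isometrically embedded in $L$ as well.
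\end{defn}

\begin{defn}[Cells and special spheres]
  Let $\tau$ be a hypertree. For $u\in\R^\tau$, let $x_\tau(u)$ be the
  filtration whose value at $t$ is the product, in a proper order, of
  the hyperedges $a$ with $u_a\le t$. The trace of $x_\tau(\R^\tau)$
  is the coordinate sphere of $V=\bigoplus_{a\in\tau}\mov(a)$. This is
  the \emph{special sphere} $\sphere(\tau)$.

  The \emph{order cone} of $\tau$ consists of those $u$ with
  $u_a\le u_b$ whenever $a<b$ in $\poset(\tau)$. The trace of its
  image under $x_\tau$ is $\cell(\tau)$. Strict inequalities define
  the \emph{open cell}.
\end{defn}

Suppose $\tau$ has $k$ hyperedges. Since $\poset(\tau)$ is connected,
the only line in the order cone consists of the constant functions.
Thus $\cell(\tau)$ is a convex spherical polytope of dimension $k-2$.
Its facets correspond to covering relations \cite{St86}, so it is a
simplex if and only if the Hasse diagram of $\poset(\tau)$ is a tree.

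\begin{prop}[The hypertree complex]\label{prop:complex}
  The open cells partition $L$. The faces of $\cell(\sigma)$ are the
  cells of the hypertrees that $\sigma$ refines, and the intersection
  of two cells is empty or a face of both.
\end{prop}

\begin{proof}
  For $x\in X$, let $\tau(x)$ be the set of components of the labels
  of $x$. This is a hypertree, and $x=x_{\tau(x)}(u)$, where $u$
  records the heights. Noncommuting hyperedges have distinct heights
  in the correct order, so $u$ lies in the open order cone.

  Now let $u$ be any point of the order cone of $\sigma$. It is weakly
  increasing along some proper ordering, so the labels of
  $x_\sigma(u)$ are the products of the level sets of $u$. Let $\Pi$
  be the partition of $\sigma$ generated by the noncommuting pairs
  with $u_a=u_b$. By Lemma~\ref{lem:components}, the hypertree
  $\tau=\tau(x_\sigma(u))$ consists of the products of the blocks of
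  $\Pi$. When $u$ is in the open order cone this gives $\tau=\sigma$.
  So the open cells are the fibers of $x\mapsto\tau(x)$.

  The order cone is cut out by one inequality for each noncommuting
  pair. Its open face containing $u$ consists of the functions that
  are constant on the blocks of $\Pi$ and satisfy the inequalities
  between different blocks strictly. By the orthogonality criterion,
  two block products commute if and only if every hyperedge of one
  block commutes with every hyperedge of the other. This open face is
  therefore the open order cone of $\tau$. Conversely, if $\sigma$
  refines $\tau$, then the order cone of $\tau$ lies in that of
  $\sigma$, as functions constant on blocks.

  Finally, cells are convex in $B$. The intersection of two of them is
  a convex union of faces of each, and so it is empty or a face.
\end{proof}

The next lemma extends \cite[Lemmas~9.1 and~9.6]{Mc17}. We think of
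$a$ as \emph{entering} the filtration $x_\tau(u)$ at height $u_a$.

\begin{lem}[Cells in a sphere]\label{lem:sphere}
  Let $a_1,\ldots,a_k$ be a proper ordering of $\tau$, and let the
  hyperedges enter one at a time in any order. The label created by
  $a_j$ is $a_j'=\beta_j^{-1}a_j\beta_j$, where $\beta_j$ is the
  product, with increasing subscripts, of those $a_i$ with $i>j$ that
  have already entered. These labels form a hypertree $\sigma$. After
  identifying $a_j'$ with $a_j$, the maps $x_\sigma$ and $x_\tau$
  agree on the order cone of $\sigma$.

  Consequently $\sphere(\tau)$ is a metric sphere, and its
  top-dimensional cells are the cells $\cell(\sigma)$ arising in this
  way.
\end{lem}

\begin{proof}
  When $a_j$ enters, the filtration jumps from $\alpha\beta_j$ to
  $\alpha a_j\beta_j$, where $\alpha$ is the product of the entered
  hyperedges with smaller subscripts. This gives the formula. Each
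  label is irreducible because it is conjugate to a hyperedge.

  Suppose two consecutive labels $a'$ and $b'$ commute, and swap the
  order in which the corresponding hyperedges enter. Only these two
  labels change, and they become irreducible elements $b''$ and $a''$
  with $b''a''=a'b'$. By Lemma~\ref{lem:components} this product has
  two components, so $\{a'',b''\}=\{a',b'\}$. The intermediate element
  of the chain has changed, so $b''\ne a'$. Hence $b''=b'$ and
  $a''=a'$. Any two proper orderings of $\sigma$ are related by such
  swaps. Each is therefore the label sequence of the corresponding
  order of entry, and the two maps agree as claimed.
\end{proof}

\section{Theorem~\ref{main:cells}: Cells}

This section shows that the cells can be recovered from the topology
of $L$, and then decides when they are simplices. The top-dimensional
cells, whose hyperedges are reflections, are called \emph{chambers}.

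\begin{lem}[Manifold points]\label{lem:manifold}
  The open chambers are the connected components of the set of points
  at which $L$ is a manifold.
\end{lem}

\begin{proof}
  The open chambers are disjoint connected open sets of manifold
  points. A hypertree with $n-1$ hyperedges has one hyperedge $w$ of
  length $2$, and $W_w$ has type $I_2(m)$ with $m\ge3$. The $m$
  factorizations of $w$ into two reflections give $m$ distinct
  chambers containing its cell. So $L$ is not a manifold along a cell
  of codimension one.

  Every cell that is not a chamber lies in a cell of codimension one.
  To see this, factor every hyperedge into reflections. In a hyperedge
  of length at least $2$, some two of these fail to commute, by
  Lemma~\ref{lem:components}. A closest such pair can be made adjacent
  by commutations and then multiplied together. Since the nonmanifold
  points form a closed set, the lemma follows.
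\end{proof}

\begin{lem}[Intersections of chambers]\label{lem:intersections}
  Every cell is the intersection of the chambers that contain it.
\end{lem}

\begin{proof}
  By Proposition~\ref{prop:complex}, the intersection of the chambers
  containing $\cell(\tau)$ is $\cell(\rho)$ for a refinement $\rho$ of
  $\tau$. Suppose some hyperedge $a$ of $\tau$ is properly factored in
  $\rho$. As $a$ is irreducible, two of its factors $b$ and $b'$ have
  nonorthogonal roots $\alpha\in\mov(b)$ and $\alpha'\in\mov(b')$.
  Reflecting $\alpha'$ in $\alpha$ gives a root in $\mov(a)$ with
  nonzero components in both $\mov(b)$ and $\mov(b')$. Its reflection
  lies below $a$, so it belongs to the label of some chamber
  containing $\cell(\tau)$. It lies below no hyperedge of $\rho$, so
  this chamber does not contain $\cell(\rho)$. This is a
  contradiction.
\end{proof}

\begin{lem}[Simplicial types]\label{lem:simplicial}
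  All cells are simplices if and only if $W$ has type $A_n$, $B_n$,
  $H_3$ or $I_2(m)$.
\end{lem}

\begin{proof}
  In rank at most $3$ the cells have dimension at most $1$. Type $A$
  is covered by Remark~\ref{rem:typeA}. The noncrossing partition
  lattice of type $B_n$ consists of the elements of the lattice for
  $\sym_{2n}$ that are fixed by the half-turn, and the components of
  such an element are the products of the orbits of the half-turn on
  its nontrivial cycles \cite{Re97,BW02b}. So each open cell of type
  $B_n$ is the fixed set of the half-turn in an invariant open cell
  for $\sym_{2n}$. The fixed set of a simplicial involution of a
  simplex is a simplex.

  Every other group has a standard parabolic subgroup of type $D_4$,
  $F_4$ or $H_4$. In each of these three groups we find a Coxeter
  element $tt'rr'$, where $r$ and $r'$ are commuting reflections that
  commute with neither of the reflections $t$ and $t'$.

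  In $D_4$, with central generator $s_0$, use
  \[ s_3s_0s_1s_2=s_0\cdot s_0s_3s_0\cdot s_1\cdot s_2. \]
  In $F_4$, where $s_2s_3$ has order $4$, use
  \[ s_2s_3s_1s_4=s_3s_2s_3\cdot s_2s_3s_2\cdot s_1\cdot s_4. \]
  In $H_4$, where $s_1s_2$ has order $5$, write
  $s_1s_2s_3s_4=w\,s_2s_4$ with $w=s_1\cdot s_2s_3s_2$ of order $5$.
  Neither the root of $s_2$ nor that of $s_4$ is orthogonal to the
  plane $\mov(w)$. So each of $s_2$ and $s_4$ commutes with at most one
  of the five reflections below $w$. Each such reflection occurs in
  two of the five factorizations $w=tt'$, so some factorization avoids
  both exceptions.

  In each case $t'rr't$ is also a Coxeter element, and the Hasse
  diagram of this factorization is a $4$-cycle. Appending the
  remaining simple reflections of $W$ gives a hypertree whose Hasse
  diagram still contains that cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cells}]
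  The first assertion is Proposition~\ref{prop:complex} and the last
  is Lemma~\ref{lem:simplicial}. By Lemmas~\ref{lem:manifold}
  and~\ref{lem:intersections}, the cells are the nonempty
  intersections of closures of components of the manifold locus. This
  description is preserved by homeomorphisms. In any triangulation the
  local topology is constant along each open simplex. Each component
  of the manifold locus is thus a union of open simplices, its closure
  is a subcomplex, and so are the intersections of these closures.
\end{proof}

\section{Theorem~\ref{main:spheres}: Spheres}

The difficulty in classifying metric spheres is that $L$ is not convex
in $B$. In type $A$, however, the two metrics agree on the vertices of
the hypertree complex, and this is enough.

In type $A$, a cycle $a$ has $a^{-1}c$ irreducible if and only if its
support is a cyclic interval other than the whole set. The vertices of
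the hypertree complex are therefore the cyclic intervals with between
$2$ and $N-1$ points.

\begin{lem}[Pairs of vertices]\label{lem:pairs}
  In type $A$, any two vertices $I$ and $J$ of the hypertree complex
  lie in a common special sphere. Hence $d_L(I,J)=d_B(I,J)$.
\end{lem}

\begin{proof}
  It suffices to find a noncrossing tree in which $I$ and $J$ are the
  vertex sets of subtrees. If some boundary edge of the $N$-gon lies
  in neither interval, use all of the other boundary edges. Otherwise
  the points split into four consecutive nonempty arcs
  $P_1,P_2,P_3,P_4$ with $I=P_1\cup P_2\cup P_3$ and
  $J=P_3\cup P_4\cup P_1$. Use the boundary paths through
  $P_1\cup P_2$ and through $P_3\cup P_4$, together with one chord
  from $P_1$ to $P_3$.
\end{proof}

\begin{lem}[Spheres embed in the building]\label{lem:embed}
  In type $A$, every metric sphere $\Sigma$ is isometrically embedded
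  in $B$.
\end{lem}

\begin{proof}
  Let $d$ be the dimension of $\Sigma$. The case $d=0$ is
  Lemma~\ref{lem:pairs}, so assume $d\ge1$. A cell $\cell(\rho)$ of
  dimension $d-1$ in $\Sigma$ lies in exactly two $d$-cells of
  $\Sigma$. Let $x$ be a point of it at which the hyperedges of $\rho$
  have distinct heights, so that they are the labels of $x$.

  Near $x$, the space $X$ is the product of the spaces $X([1,a])$ for
  $a\in\rho$. Indeed, if the jump with label $a$ starts at $w$, then
  $b\mapsto wb$ identifies $[1,a]$ with $[w,wa]$. The cone over the
  building has a compatible product decomposition whose factors come
  from the subspace lattices of the spaces $\mov(a)$, because
  $\mov(wb)=\mov(w)\oplus\mov(b)$.

  Each of the two $d$-cells splits one hyperedge $a$ of $\rho$ in two.
  It therefore leaves $\cell(\rho)$ in the direction of a vertex of
  the hypertree complex of $[1,a]$. As $\Sigma$ is isometrically
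  embedded in $L$, these two directions make an angle of $\pi$. They
  must belong to the same factor, since different factors are
  orthogonal. Lemma~\ref{lem:pairs}, applied to that factor, shows
  that they also make an angle of $\pi$ in the building. So a geodesic
  of $\Sigma$ that crosses $\cell(\rho)$ transversally at $x$ is a
  local geodesic of $B$ there.

  Each cell is isometrically embedded in $B$. It follows that a
  geodesic of $\Sigma$ is a local geodesic of $B$ whenever it misses
  the partition simplices of codimension two and is transverse to
  those of codimension one. If its length is less than $\pi$, it is
  minimizing in the CAT(1) space $B$. The endpoints of such geodesics
  are dense in $\Sigma\times\Sigma$.
\end{proof}

\begin{prop}[Spheres in type $A$]\label{prop:typeA}
  In type $A$, every metric sphere $\Sigma$ is special.
\end{prop}

\begin{proof}
  Let $\Sigma$ have dimension $k-2$. Choose a point $y$ in the
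  interior of a top-dimensional partition simplex $s$ of $\Sigma$, and
  let $z$ be its antipode in $\Sigma$. By Lemma~\ref{lem:embed}, the
  points $y$ and $z$ are antipodal in an apartment of $B$. In that
  apartment $s$ spans a coordinate sphere $\Sigma'$ containing $z$,
  with decomposition $V=V_1\oplus\cdots\oplus V_k$. Each of $\Sigma$
  and $\Sigma'$ is the union of $s$, the point $z$, and the geodesics
  from points $y'\in s\setminus\{y\}$ to $z$. These geodesics have
  length less than $\pi$ and so are unique in $B$. Thus
  $\Sigma=\Sigma'$.

  Since $\Sigma\subseteq L$, every sum of the $V_i$ is the moved space
  of an element of $\NC$. Write $V_i=\mov(a_i)$. Each ordering of the
  $V_i$ gives a chain with $k$ labels. Its open simplex lies in a cell
  of dimension $k-2$, whose hypertree has $k$ hyperedges, so all $k$
  labels are irreducible. In particular each $a_i$ is a cycle. If $w$
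  is the element with moved space $V_i\oplus V_j$, then $a_i^{-1}w$
  and $a_j^{-1}w$ are also irreducible.

  The supports of $a_i$ and $a_j$ share at most one point, because
  $V_i\cap V_j=0$. If they are disjoint, then they are blocks of $w$
  and do not cross. If they share a point, then $w$ is a single cycle
  on their union, and irreducibility of the labels makes both supports
  cyclic intervals of this union. They then meet at a common endpoint,
  and their convex hulls have no other point in common.

  The supports therefore form a noncrossing hypergraph. It is
  connected because the $V_i$ span $V$, and its hyperedge sizes
  satisfy $\sum_i(|a_i|-1)=n$. By \cite[Proposition~1.7]{Mc17} it is a
  hypertree, and $\Sigma$ is its sphere.
\end{proof}

\begin{prop}[Spheres in other types]\label{prop:other}
  If $W$ does not have type $A$, then some metric sphere is not
  special.
\end{prop}

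\begin{proof}
  We may write $c=wt_1\cdots t_r$, where $w$ is a Coxeter element of a
  standard parabolic subgroup of type $I_2(m)$ with $m\ge4$ or of type
  $D_4$, and the $t_i$ are the remaining simple reflections. We first
  find $a,b\le w$ such that $a$, $b$, $a^{-1}w$ and $b^{-1}w$ are
  irreducible, $\mov(w)=\mov(a)\oplus\mov(b)$, and
  $w\notin\{ab,ba\}$.

  In $I_2(m)$, take a reflection $a$ and any reflection
  $b\notin\{a,aw,wa\}$. In $D_4$, let $w=s_0s_1s_2s_3$ with $s_0$
  central in the diagram, and let $\alpha_i$ be the simple roots. Take
  $b=s_0s_1s_2$ and $a=w^2s_1w^{-2}$. The root of $a$ is
  $\alpha_0+\alpha_2+\alpha_3$, which is not in $\mov(b)$. The element
  $a^{-1}w$ is conjugate to $s_0s_2s_3$ and is therefore irreducible.
  The reflections $b^{-1}w$ and $wb^{-1}$ have roots $\alpha_3$ and
  $\alpha_0+\alpha_3$, so neither equals $a$.

  Let $\Sigma$ be the coordinate sphere defined by the moved spaces of
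  $a,b,t_1,\ldots,t_r$. The hemisphere in which $a$ enters no later
  than $b$ is also a hemisphere of the special sphere of
  $\{a,a^{-1}w,t_1,\ldots,t_r\}$. Its boundary is the special sphere
  of $\{w,t_1,\ldots,t_r\}$, which is a subcomplex, so the hemisphere
  is a subcomplex. The same holds with $a$ and $b$ exchanged. Thus
  $\Sigma$ is a metric sphere. If it were special, its hypertree would
  consist of the minimal elements $a,b,t_1,\ldots,t_r$ of $\NC$ that
  it contains. One of $ab$ and $ba$ would then lie in $\NC$ and
  equal~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:spheres}]
  Special spheres are metric spheres by Lemma~\ref{lem:sphere}. The
  hyperedges of $\tau$ are the minimal elements of $\NC$ in
  $\sphere(\tau)$, so the map is injective. The rest is
  Propositions~\ref{prop:typeA} and~\ref{prop:other}.
\end{proof}

\begin{rem}[Intrinsic distances]
  The conjecture would be false if distances were measured inside the
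  subcomplex. Let $N=5$ and $\theta=\arccos(1/\sqrt3)$. The intervals
  $12$, $1234$, $34$, $345$, $45$ form a cycle whose edges have
  lengths $\pi-2\theta$, $\pi-2\theta$, $\theta$, $\theta$, $2\theta$.
  This is intrinsically a unit circle. It is not special, since $12$
  and $34$ are joined in $L$ by an edge of length $2\theta$, which is
  shorter than either arc between them.
\end{rem}

\section{Theorem~\ref{main:duality}: Duality}

The proof in \cite{Mc17} uses a reflection of the polygon. In general
we use inversion. If $\tau$ is a hypertree for $c$, then
$\tau^{-1}=\{a^{-1}\mid a\in\tau\}$ is a hypertree for $c^{-1}$, with
the proper orderings reversed.

\begin{lem}[Inversion]\label{lem:inversion}
  Let $\sigma$ and $\tau$ have the same number of hyperedges. Then
  $\cell(\sigma)\subseteq\sphere(\tau)$ if and only if
  $\cell(\tau^{-1})\subseteq\sphere(\sigma^{-1})$.
\end{lem}

\begin{proof}
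  By symmetry one implication suffices. Use the notation of
  Lemma~\ref{lem:sphere}, so that $\sigma=\{a_1',\ldots,a_k'\}$ is
  properly ordered by the order of entry. The label $a_i'$ depends
  only on $a_i,\ldots,a_k$ and their order of entry. Hence
  $a_j',\ldots,a_k'$ are exactly the labels obtained from the subword
  $a_j\cdots a_k$, and their product in order of entry is
  $a_j\cdots a_k$.

  Now let the hyperedges $(a_i')^{-1}$ of $\sigma^{-1}$ enter in the
  order $i=k,\ldots,1$. The successive values of the filtration are
  $a_k^{-1}\cdots a_j^{-1}$, so its labels form $\tau^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:duality}]
  By Lemma~\ref{lem:inversion} and the injectivity in
  Theorem~\ref{main:spheres}, the number to be computed is
  $f(\tau^{-1})$. Inversion preserves moved spaces, so the links for
  $c$ and $c^{-1}$ are the same subcomplex of $B$, and
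  $\sphere(\tau^{-1})=\sphere(\tau)$. The two cell structures agree by
  Theorem~\ref{main:cells}. Thus $f(\tau^{-1})=f(\tau)$.
\end{proof}

\section{Theorem~\ref{main:catalan}: Catalan Numbers}

In this section $W=\sym_N$. We express $f(\tau)$ as an integral,
evaluate the integral by a recursion, and compare the recursion with
one for lattice paths. The first step is in the spirit of volume
computations for flow polytopes; compare \cite{vB22}.

\begin{defn}[Dissections]
  Color the points $1,\ldots,N$ black and insert a white vertex
  between each consecutive pair. By \cite[Theorem~3.4]{Mc17}, a
  hypertree $\tau$ corresponds to a dissection of this $2N$-gon into
  even-sided regions. The hyperedges are the sets of black corners of
  the regions, and the diagonals correspond to the covering relations
  of $\poset(\tau)$. We write $v\in e$ when $v$ is a corner, of either
  color, of the region of $e$. For $u\in\R^\tau$ define
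  \[ \nu(u)=\sum_{w\text{ white}}\ \max_{e\ni w}u_e
     -\sum_{v\text{ black}}\ \min_{e\ni v}u_e . \]
  This is unchanged when a constant is added to $u$.
\end{defn}

\begin{lem}[An integral]\label{lem:integral}
  We have $f(\tau)=\int e^{-\nu(u)}\,du$, where one coordinate of $u$
  is set to $0$ and the others range over $\R$.
\end{lem}

\begin{proof}
  Both terms of $\nu$ can be read from the filtration $x_\tau(u)$. The
  minimum at $v$ is the height at which $v$ stops being a singleton.
  The regions around the white vertex between $v-1$ and $v$ form the
  path from $v-1$ to $v$ in $\tau$. So the maximum there is the height
  at which $v-1$ and $v$ first lie in one block.

  Let $u$ have distinct coordinates, and let $\sigma$ be the hypertree
  of labels from Lemma~\ref{lem:sphere}. The first of these heights is
  that of the lowest hyperedge of $\sigma$ at $v$. To find the second,
  follow $v-1$ through the properly ordered factors of $c$ given by
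  $\sigma$. This traces the path in $\sigma$ from $v-1$ to $v$. The
  heights increase along it, and it ends with the highest hyperedge at
  $v$.

  Hence $\nu(u)$ is the sum over $v$ of the difference between the
  highest and lowest heights at $v$ in $\sigma$. By
  Remark~\ref{rem:typeA} this equals $\sum(u_b-u_a)$, taken over the
  covering relations $a<b$ of $\poset(\sigma)$. The Hasse diagram is a
  tree, so these differences are unimodular coordinates in which the
  order cone of $\sigma$ is the positive orthant. Each top-dimensional
  cell therefore contributes $1$.
\end{proof}

\begin{defn}[Two sequences]\label{def:sequences}
  A \emph{side} is a diagonal or a boundary edge. Choose a boundary
  edge $d_0$ as the root. The part of the polygon \emph{beyond} a side
  $d\ne d_0$ is the part that $d$ separates from $d_0$, and the whole
  polygon is beyond $d_0$. Let $k_d$ be the number of regions beyond
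  $d$.

  If $k_d=0$, set $p_d(0)=1$ and $p_d(j)=0$ for $j>0$. Otherwise, let
  $d_1,\ldots,d_r$ be the other sides, in order, of the region just
  beyond $d$. Note that $r\ge3$. For $j\ge0$ set
  \begin{align}
    q_d(j)&=\sum_{\substack{m_0,\ldots,m_r\ge0\\ m_0+m_r=j}}\
       \prod_{i=1}^r p_{d_i}(m_{i-1}+m_i), \label{eq:q}\\
    p_d(j)&=q_d(j-1)+2q_d(j)+q_d(j+1), \label{eq:p}
  \end{align}
  with $q_d(-1)=0$. By induction these sequences have finite support
  and positive initial terms.
\end{defn}

\begin{lem}[The recursion]\label{lem:recursion}
  We have $f(\tau)=q_{d_0}(0)$.
\end{lem}

\begin{proof}
  Introduce a variable $y_v$ at every vertex of the $2N$-gon, using
  $e^{-s}=\int_s^\infty e^{-y}dy$ at white vertices and
  $e^{s}=\int_{-\infty}^s e^{y}dy$ at black ones. For a side $d$ with
  black end $v$ and white end $w$, put $\delta_d=y_w-y_v$. Every
  vertex lies on two boundary edges. So Lemma~\ref{lem:integral}
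  expresses $f(\tau)$ as the integral of $\prod_d e^{-\delta_d/2}$,
  with the product taken over boundary edges. The domain is defined by
  $y_v\le u_e\le y_w$ for black $v\in e$ and white $w\in e$, with one
  variable set to $0$. By translation invariance we may take that
  variable to be an end of $d_0$.

  For a boundary edge $d\ne d_0$ let $A_d(\delta)=e^{-\delta/2}$. For
  any other side, let $A_d(\delta)$ be the result of integrating the
  factors beyond $d$ over the variables beyond $d$, given
  $\delta_d=\delta$. In the region $e$ just beyond $d$, use the
  coordinates $z_i=|u_e-y_{v_i}|$ at its corners $v_0,\ldots,v_r$.
  This change of variables is unimodular, and it gives
  \begin{equation}\label{eq:A}
    A_d(\delta)=\int_{z_i\ge0,\ z_0+z_r=\delta}\
    \prod_{i=1}^r A_{d_i}(z_{i-1}+z_i)\,dz_0\cdots dz_{r-1}.
  \end{equation}
  Moreover
  $f(\tau)=\int_0^\infty A_{d_0}(\delta)e^{-\delta/2}\,d\delta$.

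  Let $\varphi_j(z)=(-1)^jL_j(z)e^{-z/2}$, where $L_j$ is the Laguerre
  polynomial. These functions are orthonormal on $(0,\infty)$. The
  Laplace transform of $\varphi_j$ is $\xi^j(1+\xi)$ with
  $\xi=(\frac12-s)/(\frac12+s)$, so convolution satisfies
  \[ \varphi_i*\varphi_j=\varphi_{i+j}+\varphi_{i+j+1}. \]
  We claim that
  \[ A_d(z+z')=\sum_{i,j}p_d(i+j)\,\varphi_i(z)\varphi_j(z'). \]
  This is clear when $k_d=0$. If it holds for $d_1,\ldots,d_r$, then
  orthonormality turns \eqref{eq:A} into
  \[ A_d=\sum_j q_d(j)\,(\varphi_j+\varphi_{j+1}). \]
  Thus $A_d(z+z')$ is a polynomial times $e^{-(z+z')/2}$. Its
  coefficient on $\varphi_i(z)\varphi_j(z')$ is
  $\langle A_d,\varphi_i*\varphi_j\rangle$, which equals $p_d(i+j)$ by
  \eqref{eq:p}. This proves the claim. Finally,
  $f(\tau)=\langle A_{d_0},\varphi_0\rangle=q_{d_0}(0)$.
\end{proof}

\begin{defn}[Words]
  Consider words in two brackets, $($ and $)$, and two neutral
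  letters. After brackets are matched in the usual way, the unmatched
  ones consist of $i$ closing brackets followed by $j$ opening
  brackets. We call $(i,j)$ the \emph{type} of the word. Let $M(k,j)$
  count the words of length $k$ and type $(0,j)$, and set $M(k,-1)=0$.
  These words are the bicolored Motzkin paths ending at height $j$, so
  for $j\ge0$
  \begin{equation}\label{eq:M}
    M(k+1,j)=M(k,j-1)+2M(k,j)+M(k,j+1),
  \end{equation}
  and $M(k-1,0)=\catalan_k$. Reversing the unmatched closing brackets
  shows that $M(k,i+j)$ words of length $k$ have type $(i,j)$.
\end{defn}

\begin{lem}[Concatenation]\label{lem:concatenation}
  For $r\ge2$ and $k_1,\ldots,k_r\ge0$,
  \[ \sum_{\substack{m_0,\ldots,m_r\ge0\\ m_0+m_r=j}}\
     \prod_{i=1}^r M(k_i,m_{i-1}+m_i)\le M(k_1+\cdots+k_r,j). \]
  The inequality is strict when $j=1$ and $k_i>0$ for some $i$ with
  $1<i<r$.
\end{lem}

\begin{proof}
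  The left side counts choices of the $m_i$ together with words
  $\omega_1,\ldots,\omega_r$ of lengths $k_1,\ldots,k_r$, where
  $\omega_1$ has type $(0,m_0+m_1)$ and $\omega_i$ has type
  $(m_{i-1},m_i)$ for $i\ge2$. Their concatenation has type
  $(0,m_0+m_r)$. It determines the words, since their lengths are
  fixed, and their types determine the $m_i$. This proves the
  inequality.

  Now suppose $1<i<r$ and $k_i>0$. Take a word whose only bracket is
  an opening bracket in the $i$th block. If it arose in this way, then
  $m_i=1$, and $\omega_{i+1}$ would contain a closing bracket. So this
  word of type $(0,1)$ is missed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:catalan}]
  We have $k_d-1=\sum_ik_{d_i}$. Equations \eqref{eq:q}, \eqref{eq:p}
  and \eqref{eq:M} and Lemma~\ref{lem:concatenation} show by induction
  that
  \[ q_d(j)\le M(k_d-1,j)\qquad\text{and}\qquad p_d(j)\le M(k_d,j). \]
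  By Lemma~\ref{lem:recursion}, $f(\tau)\le M(k-1,0)=\catalan_k$.

  Suppose some region has two disjoint diagonals $d$ and $d'$ as
  sides. Choose the root so that this region is just beyond $d$. Then
  $d'=d_i$ with $1<i<r$, so $q_d(1)<M(k_d-1,1)$, and hence
  $p_d(0)<M(k_d,0)$. For the next side toward the root, the term of
  \eqref{eq:q} with all $m_i=0$ is now strictly below its bound. So
  $q(0)$ and $p(0)$ are strictly below their bounds for that side.
  Continuing to the root gives $f(\tau)<\catalan_k$.

  Suppose instead that any two diagonals on a common region meet.
  Every region has at least four sides, so it has at most two
  diagonals, and the regions form a path. Put the root in an end
  region. For each diagonal $d$, either $k_d=1$, or exactly one $d_i$
  is a diagonal and $i\in\{1,r\}$. In the second case \eqref{eq:q}
  reads $q_d=p_{d_i}$. By induction $p_d(j)=M(k_d,j)$ for every
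  diagonal. At the root, $q_{d_0}(0)=p_d(0)$ for the one diagonal $d$
  of the end region, and so $f(\tau)=M(k-1,0)$.

  Around any region, the sides alternate between those across which a
  neighbor would be an upper cover and those across which it would be
  a lower cover. When $\tau$ is a tree the regions are quadrilaterals,
  and two sides meet exactly when they are of opposite kinds. The
  condition for equality then says that each hyperedge has at most one
  upper and one lower cover, that is, $\poset(\tau)$ is a chain.

  Finally, unwinding the recursion writes $f(\tau)$ as a sum over
  labelings of the corners of the regions by nonnegative integers,
  with $0$ at every corner that touches a boundary edge of its own
  region. For each diagonal, compare the sums of the two adjacent
  labels in its two regions. The diagonal contributes a factor $2$,
  $1$ or $0$ according as these sums differ by $0$, by $1$ or by more.
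  The zero labeling contributes $2^{k-1}$. It is the only labeling if
  no two diagonals meet. Otherwise some corner lies between two
  diagonals, and labeling only that corner with $1$ gives a further
  positive term.
\end{proof}

Two natural questions are not answered here. One is the maximum of
$f(\tau)$ outside type $A$. The other is the conjecture of Brady and
McCammond \cite{BM10} that the link is CAT(1) in type $A$, which is
known for $N\le7$ \cite{BM10,HKS,Je20}. Lemma~\ref{lem:embed} controls
only those closed geodesics that are subcomplexes, and we do not
extend the known range.

\end{document}
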